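\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}

\title{A Short Proof of an \texorpdfstring{$\Oh(nk)$}{O(nk)} Bound on the Number of \texorpdfstring{$k$}{k}-Runs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Pattern matching}
\keywords{$k$-mismatch square; $k$-run; $k$-repetition; random sampling; potential function}

\begin{document}
\maketitle

\begin{abstract}
Two adjacent fragments of equal length that differ in at most $k$ positions form a $k$-mismatch square. Consecutive squares of this kind are grouped into $k$-runs, $k$-repetitions, or uniform $k$-runs. Nakashima, Radoszewski, and Wale\'n [ESA 2025] proved that a length-$n$ string has $\Oh(nk\log k)$ repeats of each of these kinds. Their proof builds on the runs theorem and on the optimal bound for maximal $\alpha$-gapped repeats.

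We give a short proof that uses neither these results nor any other fact about periodicity. It consists of one telescoping sum and one random choice of positions. It also removes the logarithm: there are at most $44(k+1)n$ repeats of each kind. For uniform $k$-runs, this is optimal up to a constant factor.
\end{abstract}

\section{Introduction}
A \emph{square} is a concatenation of two equal strings. A string of length $n$ can have quadratically many occurrences of squares, but they group into only $\Oh(n)$ maximal periodic fragments, called \emph{runs}. This was discovered by Kolpakov and Kucherov~\cite{KK99}. Crochemore and Ilie~\cite{CI08} gave a simpler proof, and Bannai et al.~\cite{Runs} used Lyndon words to show that there are fewer than $n$ runs. This note concerns the same counting question when the halves of a square may differ in a few positions.

Throughout, $T=T[1]\cdots T[n]$ is a string over an arbitrary alphabet and $k\ge0$ is an integer. We write $[i\dd j]=[i\dd j+1)$ for the set of integers from $i$ to $j$, and $T[i\dd j]=T[i\dd j+1)$ for the fragment of $T$ at these positions. Fragments at different positions are counted separately, even if they are equal as strings.

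\subsection{\texorpdfstring{$k$}{k}-Mismatch Squares and Their Runs}
A fragment $XY$ with $|X|=|Y|\ge1$ is a \emph{$k$-mismatch square} if its \emph{halves} $X$ and $Y$ differ in at most $k$ positions. Informally, a \emph{$k$-run} is a maximal sequence of such squares that have the same length and start at consecutive positions. In a \emph{uniform $k$-run} the squares must also have their mismatches at the same positions of $T$. In a \emph{$k$-repetition} the limit of $k$ mismatches applies to the whole sequence. See \cref{def:repeats} for the formal versions.

The algorithm of Landau, Schmidt, and Sokol~\cite{LSS01} lists the $k$-runs in $\Oh(nk\log(n/k))$ time, which also bounds their number. Kolpakov and Kucherov~\cite{KK03} compute $k$-runs and $k$-repetitions in $\Oh(nk\log k)$ time plus the size of the output. Nakashima, Radoszewski, and Wale\'n~\cite{NRW25} introduced uniform $k$-runs and bounded the number of repeats of all three kinds by $\Oh(nk\log k)$. In \cref{sec:bound} we prove their theorem in the following stronger form.

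\begin{theorem}\label{thm:main}
A string of length $n$ has at most $23(k+1)n$ $k$-runs, at most $23(k+1)n$ $k$-repetitions, and at most $44(k+1)n$ uniform $k$-runs.
\end{theorem}

The consequences drawn in~\cite{NRW25} follow as they do there. Over an integer alphabet, the algorithms of~\cite{KK03} take $\Oh(nk\log k)$ time. Using them, the non-equivalent parameterized squares in a string with $\sigma$ distinct letters are reported in $\Oh(n\sigma\log\sigma)$ time. We do not improve these running times, since the algorithms of~\cite{KK03} have a logarithmic factor of their own.

\subsection{Comparison with Earlier Arguments}
The only earlier proof of an $\Oh(nk\log k)$ bound that we know of is the one in~\cite{NRW25}. It treats short periods separately and charges every other uniform $k$-run either to an exact periodic fragment or, fractionally, to several maximal gapped repeats. The former are counted with the runs theorem~\cite{Runs}. The latter are counted with the $\Oh(\alpha n)$ bound on maximal $\alpha$-gapped repeats~\cite{CKK16,GIIKM18,IK19}, whose proofs use the runs theory again and distinguish periodic arms from aperiodic ones. A harmonic sum over $\alpha$ then produces the factor $\log k$.

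Our proof treats all periods alike and depends on no earlier result. We first show that, in \emph{any} sequence of strings, few pairs have their leftmost mismatch at a position comparable to their distance in the sequence (\cref{lem:pairs}). We apply this to the suffixes of $T$, of which we keep only the letters at a random $1/k$ fraction of the offsets. With probability $\Omega(1/k)$, a given mismatch of a $k$-mismatch square then becomes a leftmost mismatch (\cref{lem:squares}). It remains to observe that each of our repeats stops because of a mismatch, or at the end of $T$.

The tools are familiar from other settings. Reducing from at most $k$ conflicts to none by sampling at rate $1/k$ is the method of Clarkson and Shor~\cite{CS89}. Comparing strings on a common random set of offsets is the hashing scheme of Indyk and Motwani~\cite{IM98}. Our potential is a sum of squared densities, like the index in the proof of Szemer\'edi's regularity lemma~\cite{Sz78}. Periods are grouped into geometric ranges also in~\cite{CI08}, and the squares counted in \cref{lem:squares} are an approximate analogue of the branching tandem repeats of Stoye and Gusfield~\cite{SG02}. We have not seen \cref{lem:pairs}, or this way of counting repeats, in the literature.

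\section{Bounding the Number of \texorpdfstring{$k$}{k}-Runs}\label{sec:bound}
Let $\ell\ge1$. Following~\cite{NRW25}, we say that $p\in[1\dd n-\ell]$ is \emph{$\ell$-mismatching} if $T[p]\ne T[p+\ell]$. For $i\in[1\dd n-2\ell+1]$, let $M_\ell(i)$ be the set of $\ell$-mismatching positions in $[i\dd i+\ell)$. The halves of $T[i\dd i+2\ell)$ thus differ in exactly $|M_\ell(i)|$ positions.

\begin{definition}\label{def:repeats}
Consider the fragments $T[a\dd b)$ with $b-a\ge2\ell$. The \emph{$k$-runs}, \emph{$k$-repetitions}, and \emph{uniform $k$-runs} of \emph{period} $\ell$ are the inclusion-maximal ones among those that satisfy, respectively:
\begin{enumerate}
\item $|M_\ell(i)|\le k$ for all $i\in[a\dd b-2\ell]$;
\item at most $k$ positions in $[a\dd b-\ell)$ are $\ell$-mismatching;
\item the sets $M_\ell(i)$ for $i\in[a\dd b-2\ell]$ are all equal and have at most $k$ elements.
\end{enumerate}
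A fragment that qualifies for several periods is counted once for each of them.
\end{definition}

\begin{example}
In $T=\mathtt{abcabdabdc}$, the $3$-mismatching positions are $3$ and $7$. The sets $M_3(1),\ldots,M_3(5)$ are $\{3\},\{3\},\{3\},\emptyset,\{7\}$. For period $3$, the whole string is a $1$-run, the $1$-repetitions are $T[1\dd9]$ and $T[4\dd10]$, and the uniform $1$-runs are $T[1\dd8]$, $T[4\dd9]$, and $T[5\dd10]$.
\end{example}

Below, $L$ always ranges over the powers of two $1,2,4,\ldots$ The strings in our first lemma need not be related to $T$ or to one another.

\begin{lemma}\label{lem:pairs}
Let $W_1,\ldots,W_n$ be strings of equal length. Let $N_L$ be the number of pairs $(i,j)$ such that $0<j-i\le2L$ and the strings $W_i$, $W_j$ have their leftmost mismatch at a position $s$ with $L/2<s\le L$. Then
\[\sum_L \frac{N_L}{L}\ \le\ 4n.\]
\end{lemma}
\begin{proof}
For a real $t>0$, write $i\sim_t j$ if $W_i$ and $W_j$ agree at all positions $s\le t$. This is an equivalence relation on $[1\dd n]$, and it becomes finer as $t$ grows. For an integer $w\ge1$, we add up the squared densities of its classes $C$ in all windows of length $w$:
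\begin{equation}\label{eq:phi}
\Phi(t,w)\ =\ \sum_{C}\,\sum_{x\in\mathbb Z}\left(\frac{|C\cap[x\dd x+w)|}{w}\right)^{2}
\ =\ \sum_{(i,j)\,:\,i\sim_t j}\frac{\max(w-|i-j|,\,0)}{w^2}.
\end{equation}
The last sum is over ordered pairs, including those with $i=j$. The two expressions are equal because exactly $\max(w-|i-j|,0)$ windows contain both $i$ and $j$. We have $0\le\Phi(t,w)\le n$, since the densities lie in $[0,1]$ and sum to $n$.

First we double the window. The density of a class in a window of length $2w$ is the mean of its densities $u$ and $v$ in the two halves. Since $(\frac{u+v}{2})^2\le\frac{u^2+v^2}{2}$, summing over $C$ and $x$ gives
\begin{equation}\label{eq:window}
\Phi(t,2w)\ \le\ \Phi(t,w).
\end{equation}

Next we double $t$. Passing from $\Phi(L/2,4L)$ to $\Phi(L,4L)$ only deletes non-negative terms from the last sum in~\eqref{eq:phi}. For each pair counted by $N_L$, it deletes the terms of $(i,j)$ and $(j,i)$, and each of them is at least $\frac{4L-2L}{(4L)^2}=\frac1{8L}$. Using this and then~\eqref{eq:window}, we get
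\[\frac{N_L}{4L}\ \le\ \Phi(L/2,4L)-\Phi(L,4L)\ \le\ \Phi(L/2,2L)-\Phi(L,4L).\]
Summed over $L=1,2,4,\ldots$, the right-hand side telescopes to at most $\Phi(1/2,2)\le n$.
\end{proof}

We now use random sampling to count the squares that end with a mismatch.

\begin{lemma}\label{lem:squares}
At most $8ekn$ fragments of $T$ are $k$-mismatch squares whose halves end with different letters. The same bound holds for halves that begin with different letters.
\end{lemma}
\begin{proof}
The second claim is the first one for the reverse of $T$. For $k=0$ there are no such squares, so let $k\ge1$. Form a set $S\subseteq[1\dd n]$ by including each element independently with probability $1/k$. With a new letter $\#$, define strings $W_1,\ldots,W_n$ of length $n$ by
\[W_i[s]=\begin{cases}T[i+s-1]&\text{if }s\in S\text{ and }i+s-1\le n,\\ \#&\text{otherwise.}\end{cases}\]
The numbers $N_L$ of \cref{lem:pairs} are now random variables.

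Fix $L$, and let $B_L$ be the number of squares in question whose halves have a length $\ell\in[L\dd2L)$. Take one of them, with halves $T[c-\ell\dd c)$ and $T[c\dd c+\ell)$, and take an integer $s$ with $L/2<s\le L$. As $s\le\ell$, the halves have suffixes of length $s$, which start at
\[i=c-s\quad\text{and}\quad j=c+\ell-s.\]
These two suffixes differ at their last position $s$ and in at most $k-1$ other positions. Call the triple $(c,\ell,s)$ \emph{lucky} if $S$ contains $s$ and none of those other positions. This happens with probability at least
\[\frac1k\left(1-\frac1k\right)^{k-1}\ \ge\ \frac1{ek},\]
where the left-hand side is $1$ for $k=1$.

For a lucky triple, the leftmost mismatch of $W_i$ and $W_j$ is at position $s$, and $j-i=\ell<2L$. Hence $(i,j)$ is counted by $N_L$. Different lucky triples give different pairs: from $(i,j)$ we recover $s$ as the leftmost mismatch of $W_i$ and $W_j$, and then $c=i+s$ and $\ell=j-i$. Each square has at least $L/2$ choices of $s$, so
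\[\Ex[N_L]\ \ge\ B_L\cdot\frac L2\cdot\frac1{ek}.\]
\cref{lem:pairs} holds for every outcome of $S$, and therefore
\[\sum_L B_L\ \le\ 2ek\cdot\Ex\Big[\sum_L\frac{N_L}{L}\Big]\ \le\ 8ekn.\qedhere\]
\end{proof}

To finish, we look at why a repeat cannot be extended to the right.

\begin{proof}[Proof of \cref{thm:main}]
Fix one of the three kinds of repeats, and let $T[a\dd b)$ be such a repeat of period $\ell$. By maximality, it is determined by $b$ and $\ell$. In particular, at most $n/2$ repeats have $b=n+1$.

Suppose that $b\le n$, and let $i=b-2\ell$. For all three kinds, $|M_\ell(i)|\le k$. The set $M_\ell(i+1)$ arises from $M_\ell(i)$ by deleting $i$, if it is $\ell$-mismatching, and inserting $i+\ell$, if it is $\ell$-mismatching.

\emph{Case 1: position $i+\ell=b-\ell$ is $\ell$-mismatching.} Then $T[i+1\dd b]$ is a $(k+1)$-mismatch square whose halves end with different letters. This square determines $b$ and $\ell$, so by \cref{lem:squares} there are at most $8e(k+1)n$ such repeats.

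\emph{Case 2: it is not.} Then a $k$-run or a $k$-repetition could be extended to $T[a\dd b]$, so this case concerns only uniform $k$-runs. By maximality $M_\ell(i+1)\ne M_\ell(i)$, so $i$ is $\ell$-mismatching. Thus $T[i\dd b)$ is a $k$-mismatch square whose halves begin with different letters. It determines $b$ and $\ell$, so by \cref{lem:squares} there are at most $8ekn$ such repeats.

The number of $k$-runs, and likewise of $k$-repetitions, is therefore at most $n/2+8e(k+1)n\le23(k+1)n$. The number of uniform $k$-runs is at most $n/2+8e(2k+1)n\le44(k+1)n$, as $16e<43.5$.
\end{proof}

\section{Tightness of the Bound}\label{sec:tight}
For uniform $k$-runs, \cref{thm:main} can be improved only by a constant factor.

\begin{proposition}
For $1\le k\le n/2$, a string of $n$ distinct letters has at least $kn/2$ uniform $k$-runs.
\end{proposition}
\begin{proof}
Here $M_\ell(i)=[i\dd i+\ell)$. Hence, for $\ell\le k$, every fragment of length $2\ell$ is a uniform $k$-run of period $\ell$. There are $\sum_{\ell=1}^k(n-2\ell+1)=k(n-k)\ge kn/2$ such fragments.
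\end{proof}

We do not know whether the bound on $k$-runs is tight. However, the same proof shows that, in any given string, the number of $k$-runs is $\Oh(n)$ on average over $k$.

\begin{proposition}
The total number of $h$-runs in $T$, over all $h\in[0\dd k]$, is at most $23(k+1)n$.
\end{proposition}
\begin{proof}
At most $(k+1)n/2$ of them are suffixes of $T$. Any other $h$-run falls into Case~1 above, and by maximality $|M_\ell(i)|\le h<|M_\ell(i+1)|$. The square $T[i+1\dd b]$ assigned to it therefore has exactly $h+1\le k+1$ mismatches, so it determines $h$ as well as $b$ and $\ell$. By \cref{lem:squares}, there are at most $8e(k+1)n$ such squares.
\end{proof}

\end{document}
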